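\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newcommand{\dem}{\noindent{\sl Proof.} }
\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\ZM}{\mathbb{Z}}
\newcommand{\QM}{\mathbb{Q}}
\newcommand{\FM}{\mathbb{F}}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\Om}{\Omega}
\newcommand{\ph}{\varphi}
\newcommand{\HC}{\mathcal{H}}
\newcommand{\pG}{\mathfrak{p}}
\newcommand{\lG}{\mathfrak{l}}
\newcommand{\mG}{\mathfrak{m}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ind}{ind}

\title{Prescribed Iwasawa Modules:\\ every module with $\lambda=0$ occurs.}
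\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\setcounter{section}{-1}

\begin{abstract}
The inverse limit of the $p$-class groups along a $\ZM_p$-extension of a number field is a finitely generated torsion module over $\La=\ZM_p[[T]]$. Ozaki asked whether every such module arises in this way, and he realized all finite modules. We show, for every prime $p$, that every finitely generated torsion $\La$-module with $\lambda=0$ arises, up to isomorphism and whatever its $\mu$-invariant. We also show that the same question has a negative answer for $\ZM_p^d$-extensions with $d\geq 2$, even for cyclic modules killed by $p$.
\end{abstract}

\section{Introduction}

Fix a prime number $p$, possibly equal to $2$, and consider a $\ZM_p$-extension $k_\infty=\bigcup k_n$ of a number field $k$, with group $\Ga$ and layers $k_n$ of degree $p^n$. Write $A_n$ for the $p$-class group of $k_n$ and $X=\varprojlim A_n$ for the Iwasawa module. A topological generator $\gamma=1+T$ of $\Ga$ makes $X$ a module over $\La=\ZM_p[[T]]$. Iwasawa \cite{Iw59} proved that $X$ is finitely generated and torsion, and that its invariants $\lambda$ and $\mu$ govern the growth of the $A_n$. The inverse problem, raised by Ozaki in \cite{Oz04}, asks whether there is any further constraint:
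\begin{itemize}
\item[(Q)] Is every finitely generated torsion $\La$-module isomorphic to the Iwasawa module of some $\ZM_p$-extension of some number field?
\end{itemize}

The first examples with $\mu>0$ are due to Iwasawa \cite{Iw73}. He applied genus theory to primes which split completely in an anticyclotomic extension, and obtained lower bounds for $\mu$. Ozaki \cite{Oz04} answered (Q) affirmatively for finite modules. For odd $p$ he also realized the modules $(\La/p)^m$, so that $\mu$ takes every value. Fujii, Ohgi and Ozaki \cite{FOO} prescribed $\lambda$ for small primes $p$, and Hubbard and Washington \cite{HW} evaluated the invariants in many instances of Iwasawa's construction for $p=2,3$.

Our main result, theorem \ref{main}, answers (Q) affirmatively for {\it all modules with $\lambda=0$}, that is, for all finitely generated modules killed by a power of $p$. Thus the elementary divisors $\La/p^{m_i}$ are arbitrary, and so is all the structure which a pseudo-isomorphism forgets. For instance $\La/p^3\oplus\La/p$, $\La/(p^2,pT)$ and $(p,T)/(p^2)$ are Iwasawa modules. In our examples descent is exact from the bottom layer on, so every $A_n$ is prescribed as well (see \S\ref{applications}). We do not treat modules with $\lambda>0$. In \S\ref{multiple} we show that theorem \ref{main} is special to one variable: for $d\geq2$ the analogue of (Q) for $\ZM_p^d$-extensions fails, already for modules killed by $p$ (theorem \ref{negative}).

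The field $k$ is built by successive cyclic extensions of degree $p$, each ramified at primes which split completely in the $\ZM_p$-extension, as in Iwasawa's examples. Realizing a group through successive base changes of degree $p$, once enough units are available, is the method used for finite $p$-class tower groups by Ozaki \cite{Oz11} and by Hajir, Maire and Ramakrishna \cite{HMR}. Choosing the ramified primes so that a $p$-class group equals its genus group is a classical device (see Yahagi \cite{Ya}).

For infinite modules two more difficulties appear. First, Chebotarev's theorem controls only finitely many layers. We therefore need presentations whose cokernel does not change under small perturbations (lemma \ref{key1}). Second, the completely split primes at our disposal form a set of density zero, and their Frobenius elements are constrained by complex conjugation. We work with fields which are as far as possible from their conjugates, so that the only remaining constraints come from an imaginary quadratic subfield (lemma \ref{key2}). Descent for units carries this information up the tower, and lemma \ref{key3} then performs one base change.

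\medskip

Here is the notation used throughout. Algebraic numbers lie in $\mathbb C$.
\begin{itemize}
\item[] $\mG=(p,T)$ is the maximal ideal of $\La$, and $\Om=\La/p=\FM_p[[T]]$.
\item[] $\omega_n=(1+T)^{p^n}-1$ and $G_n=\Ga/\Ga^{p^n}$, so that $\FM_p[G_n]=\Om/T^{p^n}$.
\item[] $g(X)=\dim_{\FM_p}X/\mG X$ and $r(X)=\dim_{\FM_p}\Tor_1^\La(X,\FM_p)$ are the minimal numbers of generators and of relations of a finitely generated $\La$-module $X$.
\item[] $c$ is complex conjugation, and $F^c$ is the conjugate of a field $F$.
\item[] $G_F$ is the absolute Galois group of $F$, and $H^1(F)$ is the group of continuous homomorphisms $G_F\to\FM_p$, which we call characters.
\item[] $\zeta$ is a fixed primitive $p$-th root of unity. If $\zeta\in F$ and $u\in F^\times$, the Kummer character $\kappa(u)\in H^1(F)$ is defined by $x(u^{1/p})=\zeta^{\kappa(u)(x)}u^{1/p}$.
\end{itemize}

\section{Stable presentations}

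This section is purely algebraic. A surjection $X'\to X$ of finitely generated $\La$-modules killed by a power of $p$, with kernel $M$, will be called a {\it step} if one of the following holds:
\begin{itemize}
\item[$(i)$] $M$ has order $1$ or $p$;
\item[$(ii)$] $X$ has no non-zero finite submodule, $M$ is a free $\Om$-module, and there is a $j\geq0$ such that $p^jX=0$ and $p^jX'$ has finite index in $M$.
\end{itemize}

\begin{lem}\label{chain}
Every finitely generated $\La$-module $X$ killed by a power of $p$ is joined to $0$ by a finite chain of steps $X\to\cdots\to0$.
\end{lem}
\dem Let $X^{(j)}$ be the quotient of $X/p^jX$ by its maximal finite submodule. Then $X^{(0)}=0$, and there are natural surjections $X^{(j+1)}\to X^{(j)}$. The kernel $M$ of such a map contains $p^jX^{(j+1)}$ with finite index, so $pM$ is finite. As $M$ has no non-zero finite submodule, it is killed by $p$ and free over $\Om$. These maps are therefore steps of type $(ii)$. For large $j$ the kernel of $X\to X^{(j)}$ is finite, and a composition series of it gives steps of type $(i)$.
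\qed

Our first key lemma says that a step can be specified by finitely many congruences.

\begin{lem}\label{key1}
Let $X'\to X$ be a step. Let $P\overset{\delta}{\to}F\to X\to0$ be exact, with $F$ free of rank $g(X)$ and $P$ free of finite rank greater than $r(X)$. There are a decomposition $P=P_1\oplus P_2$, integers $m\geq0$ and $e\geq1$, and a $\La$-linear map $\ph\colon P_1\to\Om^m$ such that:
\begin{enumerate}
\item $\delta(P_2)=0$, and $P_1$ has rank at most $r(X)+1$.
\item For every $\La$-linear $\ph'\colon P_1\to\Om^m$ with $\ph'\equiv\ph \bmod T^e$ we have
$$\Coker\big((\delta,\ph')\colon P_1\longrightarrow F\oplus\Om^m\big)\cong X'.$$
\end{enumerate}
\end{lem}
\dem The module $J=\delta(P)$ is minimally generated by $r(X)$ elements. By Nakayama's lemma, $P$ has a basis whose first $r(X)$ vectors span a submodule $P_0$ with $\delta(P_0)=J$. After subtracting elements of $P_0$, we may assume that $\delta$ kills the other basis vectors. To $\alpha\in\Hom_\La(J,M)$ attach the extension
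$$X(\alpha)=(F\oplus M)/\{(x,\alpha(x)) : x\in J\}$$
of $X$ by $M$. This gives a $\La$-linear surjection $\Hom_\La(J,M)\to\Ext^1_\La(X,M)$. Choose $\alpha$ mapping to the class $\xi$ of $X'$.

If $M=0$, take $P_1=P_0$, $m=0$ and $e=1$.

If $M=\FM_p$, take $P_1=P_0\oplus\La b$, where $b$ is one more basis vector, and put $m=1$, $e=2$. Let $\ph$ lift $\alpha\delta$ on $P_0$, and put $\ph(b)=T$. If $\ph'\equiv\ph\bmod T^2$, then $(\delta,\ph')(b)$ generates $0\oplus T\Om$. Hence the cokernel is $X(\alpha)$.

In case $(ii)$ the module $X$ has projective dimension at most $1$. So $J$ is free and $\delta$ maps $P_0$ isomorphically onto $J$. Write $M=\Om^m$, and take $P_1=P_0$ and $\ph=\alpha\delta$. Consider the exact sequence
$$\End_\La(X)\longrightarrow\Ext^1_\La(X,M)\longrightarrow\Ext^1_\La(X,X'),$$
whose first map is $\eta\mapsto\eta^*\xi$. Over the discrete valuation ring $\La_{(p)}$, the module $X_{(p)}$ is a sum of modules $\La_{(p)}/p^i$ with $i\leq j$. After localization the second map is thus a sum of maps $M_{(p)}/p^i\to X'_{(p)}/p^i$. These vanish, because $M_{(p)}=p^jX'_{(p)}$. So the cokernel of the first map is a finitely generated torsion $\Om$-module. Choose $e\geq1$ such that $T^{e-1}$ kills it.

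If $\ph'\equiv\ph\bmod T^e$, the class of $\Coker(\delta,\ph')$ lies in $\xi+T^e\Ext^1_\La(X,M)$. It is therefore equal to $(1+T\eta)^*\xi$ for some $\eta\in\End_\La(X)$. By Nakayama's lemma $1+T\eta$ is surjective, hence an automorphism of $X$. Pulling back an extension along an automorphism does not change its middle term, and this proves 2.
\qed

\section{Background: descent for classes and units}\label{background}

Put $K=\QM(\sqrt{-p})$ if $p\equiv1\bmod4$, and $K=\QM(i)$ otherwise. The field $K$ has a single prime $\pG$ above $p$. Its class number is prime to $p$: in the first case the class number formula bounds it by $(p-1)/2$. Let $K_\infty=\bigcup K_n$ be the anticyclotomic $\ZM_p$-extension of $K$, which is totally ramified at $\pG$. From now until \S\ref{multiple}, $\Ga$ denotes $\Gal(K_\infty/K)$, with a fixed generator $\gamma$. Every element of $\Gal(K_\infty/\QM)$ outside $\Ga$ has order $2$. Hence a rational prime $q\neq p$ which is inert in $K$ splits completely in $K_\infty/K$.

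Let $F$ be a finite extension of $K$. A prime of $F$ is {\it good} if it has residue degree one over $K$ and lies over a rational prime $q\neq p$ which is inert in $K$ and unramified in $F$. A {\it good set} is a finite set of good primes lying over pairwise distinct rational primes. Good primes split completely in $FK_\infty/F$.

We call a field $k$ {\it admissible} if there is a chain $K=F_0\subset F_1\subset\cdots\subset F_t=k$ of cyclic extensions of degree $p$, with $t\geq1$, such that:
\begin{itemize}
\item[-] $\pG$ is inert in $k/K$;
\item[-] $F_1/K$ is ramified at exactly one prime $\lG$, and $\lG\neq\lG^c$;
\item[-] for $i\geq2$, the primes of $F_{i-1}$ which ramify in $F_i$ form a non-empty good set.
\end{itemize}
For $k$ admissible or equal to $K$, put $k_n=kK_n$ and $k_\infty=kK_\infty$. Then $k_\infty/k$ is a $\ZM_p$-extension with group $\Ga$, totally ramified at the only prime above $p$. We write $\pG$ for the prime above $p$ in any of these fields, $A_n(k)$ for the $p$-class group of $k_n$, and $X(k)=\varprojlim A_n(k)$.

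\begin{prop}\label{classes}
Let $k$ be admissible or equal to $K$.
\begin{enumerate}
\item For all $n\geq0$ we have $X(k)/\omega_nX(k)\cong A_n(k)$. In particular $A_n(K)=0$.
\item The class of $\pG$ in $A_n(k)$ is trivial.
\item If $K\subset E\subset kk^c$ and $E/K$ is unramified outside $\pG$, then $E=K$.
\end{enumerate}
\end{prop}
\dem Assertion 1 is proposition 13.22 of \cite{Wa}. Assertion 2 follows, because the prime $\pG$ of $k_n$ is extended from $K_n$. In 3, the Galois closure of $E/K$ is a $p$-extension. It is unramified at $\pG$, since $k$ and $k^c$ are. So it is unramified everywhere, hence trivial.
\qed

Let $k$ be admissible, and let $R$ be a good set whose classes generate $A_0(k)$. By Nakayama's lemma, the primes above $R$ generate every $A_n(k)$. Let $W_n$ be the tensor product with $\ZM_p$ of the group of elements of $k_n^\times$ which are units outside $\pG$ and $R$. Let $V_n\subset W_n$ be the tensor product with $\ZM_p$ of the group of $\pG$-units of $K_n$. We write these groups additively and put $W=\varprojlim W_n$ and $V=\varprojlim V_n$, the limits being taken under norms. The next proposition is a variant of Kuz'min's theorem on norm-coherent $p$-units \cite{Ku}. In our situation it has a short direct proof.

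\begin{prop}\label{units}\
\begin{enumerate}
\item For all $n\geq0$ we have $W/\omega_nW\cong W_n$ and $V/\omega_nV\cong V_n$.
\item $V/pV$ is a finitely generated $\Om$-module of rank one.
\item $W=V\oplus P$, where $P$ is $\La$-free of rank $[k:K]+\#R-1$.
\end{enumerate}
\end{prop}
\dem Let $m\geq n$ and $G=\Gal(k_m/k_n)$. Since $k_m/k_n$ is unramified outside $\pG$, the group $H^1(G,W_m)$ embeds in the quotient of $A_n(k)$ by the primes above $\pG$ and $R$. So it is trivial. The Herbrand quotient of $W_m$ is the product of the local degrees at $\pG$, at $R$ and at infinity, divided by $\#G$. So it equals $1$. All the Tate cohomology groups of $W_m$ therefore vanish, and the norm induces $(W_m)_G\cong W_n$. Passing to the limit gives 1 for $W$. The same proof, with $K$ and the empty set, gives 1 for $V$. In particular $V$ and $W$ are finitely generated.

By Dirichlet's theorem $V/(p,T^{p^n})V=V_n/pV_n$ has dimension $p^n$ or $p^n+1$. This gives 2.

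Put $\rho=[k:K]+\#R-1$. The module $(W/V)/\omega_n=W_n/V_n$ has $\ZM_p$-rank $\rho p^n$. If $u\in k$ and $u^p$ is a $\pG$-unit of $K$, then $K(u)=K$ by 3 of proposition \ref{classes}. Thus $W_0/V_0$ is torsion free, and there is a surjection $\La^\rho\to W/V$. Comparing ranks, we see that it is injective modulo every $\omega_n$. So $W/V$ is free, and 3 follows.
\qed

For each good prime $v$ in use, we fix a prime $\tilde v$ of $\overline\QM$ above it. Valuations then define $\La$-linear maps
$$\delta\colon W\longrightarrow\La^R,\qquad \ord_\pG\colon W\longrightarrow\ZM_p.$$
We have $\delta(V)=0$. Moreover $\ord_\pG(V)=\ZM_p$, because $V\to V_0$ is surjective.

Now let $v\notin R$ be a good prime with $Nv\equiv1\bmod p$. For $u\in k_n^\times$ prime to $v$, define $\ind_v(u)\in\FM_p$ by $u^{(Nv-1)/p}\equiv\zeta^{\ind_v(u)}\bmod\tilde v$. Since $v$ splits completely in $k_\infty$, the maps
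\begin{equation}\label{residue}
W_n\longrightarrow\FM_p[G_n],\qquad u\longmapsto\sum_{\sigma\in G_n}\ind_v(\sigma^{-1}u)\,\sigma
\end{equation}
are compatible with norms. Their limit is a $\La$-linear map $\ph_v\colon W\to\Om$. For a finite set $S$ of such primes put $\ph_S=(\ph_v)_{v\in S}$. Let $M_{S,n}$ be the maximal abelian $p$-extension of $k_n$ which is unramified outside $S$ and has ramification indices at most $p$. The union $M_S$ of these fields is the maximal abelian pro-$p$-extension of $k_\infty$ with the same properties.

\begin{prop}\label{ray}
The Artin map induces an isomorphism
$$\Coker\big((\delta,\ord_\pG,\ph_S)\colon W\longrightarrow\La^R\oplus\ZM_p\oplus\Om^S\big)\cong\Gal(M_S/k_\infty).$$
The reduction of this presentation modulo $\omega_n$ is a presentation of $\Gal(M_{S,n}/k_n)$. Moreover $X(k)\cong\Coker\delta$.
\end{prop}
\dem The primes above $R$ generate $A_n(k)$. So $\Gal(M_{S,n}/k_n)$ is generated by the Frobenius elements above $R$ and $\pG$, together with the inertia groups above $S$. The latter are images of the multiplicative groups of the residue fields modulo $p$-th powers. We obtain a surjection from $\ZM_p[G_n]^R\oplus\ZM_p\oplus\FM_p[G_n]^S$, and by class field theory its kernel is the image of $W_n$. Now pass to the limit and use 1 of proposition \ref{units}. For the last assertion take $S$ empty and use 2 of proposition \ref{classes}.
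\qed

\section{From conjugate fields to split primes}

We need good primes with prescribed residue maps and Frobenius elements. Fix $n\geq0$ and put $B=K_n(\zeta)$. This field is Galois over $\QM$, and $B/K$ is unramified outside $\pG$. Let $Q(k)$ be the set of rational primes lying under a prime ramified in $k/K$. For a set $Q$ of rational primes, let $H^1_Q(F)\subset H^1(F)$ consist of the characters unramified at all primes above $Q$.

We shall use the following fact several times. If $F$ and $F'$ are linearly disjoint over $K$, then a prime of $F$ and a prime of $F'$ over the same prime of $K$ lie under a common prime of $FF'$.

\begin{lem}\label{separation}
Let $k$ be admissible or equal to $K$, and put $Q=Q(k)$.
\begin{enumerate}
\item $[kk^cB:B]=[k:K]^2$. In particular $k$, $k^c$ and $B$ are linearly disjoint over $K$.
\item The restriction $H^1_Q(kB)\to H^1(kk^cB)$ is injective.
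\item If $\psi\in H^1_Q(kB)$ and $\psi'\in H^1_Q(k^cB)$ have the same restriction to $kk^cB$, then they are the restrictions of a single element of $H^1_Q(B)$.
\end{enumerate}
\end{lem}
\dem We argue by induction along the chain, the case $k=K$ being trivial. Assume the lemma for $k$, and let $L$ be the next field of the chain. Let $\chi\in H^1(k)$ cut out $L$, and let $\chi^c\in H^1(k^c)$ be its conjugate. Put $N=kk^cB$ and $Q(L)=Q\sqcup Q_1$. Then $L/k$ is unramified above $Q$, and $N/\QM$ is unramified above $Q_1$. We first check two properties.
\begin{itemize}
\item[(a)] At some prime of $N$ above $Q_1$, the character $\chi^c$ is ramified and $\chi$ is not.
\item[(b)] Above each prime of $K$ over $Q_1$, one of the fields $L$, $L^c$ has a prime which is unramified over $K$.
\end{itemize}
If $k=K$, both follow from $\lG\neq\lG^c$. Otherwise let $q\in Q_1$, and let $v$ be the unique prime of $k$ above $q$ which ramifies in $L$. As $v$ has local degree one over $K$ and $k\neq K$, there is another prime $v'$ of $k$ above $q$. It is unramified in $L$, which gives (b). A prime of $N$ above both $v'$ and $v^c$ gives (a).

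By (a) and its conjugate, $\chi$ and $\chi^c$ are independent in $H^1(N)$. This proves 1 for $L$. The kernel of $H^1(N)\to H^1(LL^cB)$ is spanned by $\chi$ and $\chi^c$. Let $\sigma$ generate $\Gal(LL^cB/kL^cB)\cong\Gal(LB/kB)$. We need a third property.
\begin{itemize}
\item[(c)] Every $\sigma$-invariant $\theta\in H^1_{Q(L)}(LB)$ is the restriction of an element of $H^1_Q(kB)$.
\end{itemize}
Indeed, if $\theta\neq0$, the field which it cuts out is Galois of degree $p^2$ over $kB$. At a prime ramified in $LB/kB$, the inertia group has order $p$ and maps onto $\Gal(LB/kB)$. So the group of order $p^2$ is not cyclic, and $\theta$ comes from a character of $G_{kB}$. This character is unramified above $Q$, because $\theta$ and $L/k$ are.

We prove 2 for $L$. The kernel is stable under $\sigma$. If it is not trivial, it contains an invariant $\theta\neq0$. By (c), $\theta$ comes from some $\theta_1\in H^1_Q(kB)$. After subtracting a multiple of $\chi$ from $\theta_1$, we may assume that its restriction to $N$ is $b\chi^c$, with $b\in\FM_p$. At the prime given by (a) both $\theta$ and $\chi$ are unramified, hence so is $\theta_1$. Thus $b=0$. By induction $\theta_1=0$, a contradiction.

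We prove 3 for $L$. The restriction of $\psi$ to $LL^cB$ comes from $L^cB$, so it is $\sigma$-invariant. By 2, $\psi$ is itself $\sigma$-invariant, and by (c) it comes from some $\psi_1\in H^1_Q(kB)$. Symmetrically $\psi'$ comes from some $\psi_1'\in H^1_Q(k^cB)$. On $N$ the difference $\psi_1-\psi_1'$ is a combination of $\chi$ and $\chi^c$. Changing $\psi_1$ by a multiple of $\chi$ and $\psi'_1$ by a multiple of $\chi^c$, we may assume that it is zero. By induction, $\psi_1$ and $\psi_1'$ come from one $\psi_0\in H^1_Q(B)$. By (b) and linear disjointness, each prime of $B$ above $Q_1$ has an unramified extension to $LB$ or to $L^cB$. So $\psi_0$ is unramified above $Q_1$ too.
\qed

Let $k$ be admissible and let $\Sigma$ be a good set of primes of $k$. We define two finite $\FM_p$-vector spaces, which depend on $n$ and $\Sigma$:
\begin{itemize}
\item[] $\HC\subset H^1(kB)$ consists of the characters unramified outside $\pG$ and $\Sigma$;
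\item[] $\HC_0\subset\HC$ consists of the restrictions of the characters of $G_B$ unramified outside $\pG$.
\end{itemize}

\begin{lem}\label{inject}\
\begin{enumerate}
\item Suppose that $\Sigma$ contains a set $R$ as in \S\ref{background}. Then $\kappa$ embeds $W_n/pW_n$ in $\HC$, and the inverse image of $\HC_0$ is the image of $V_n$.
\item Suppose that $n=0$. Restriction embeds in $\HC/\HC_0$ the group of characters of $G_k$ unramified outside $\Sigma$.
\end{enumerate}
\end{lem}
\dem The group $\Delta=\Gal(B/K_n)=\Gal(kB/k_n)$ has order prime to $p$. Kummer theory identifies $k_n^\times/k_n^{\times p}$ with one $\Delta$-eigenspace of $H^1(kB)$, and restriction identifies $H^1(k_n)$ with the $\Delta$-invariants. The same holds for $K_n$ and $B$.

In 1, the injectivity and the inclusion $\kappa(V_n)\subset\HC_0$ are then clear. If $\kappa(u)\in\HC_0$, projection to the eigenspace gives $\kappa(u)=\kappa(u')$, where $u'\in K_n^\times$ has valuations divisible by $p$ outside $\pG$. As $A_n(K)=0$, the number $u'$ is a $\pG$-unit times a $p$-th power. This proves 1.

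If a character as in 2 restricts into $\HC_0$, projection to the invariants shows that it comes from a character of $G_K$ unramified outside $\pG$. The latter is also unramified at $\pG$, because its restriction to $k$ and the extension $k/K$ are. So it is zero.
\qed

Let $D$ be the compositum of the cyclic extensions of degree $p$ of $K(\zeta)$ which are unramified outside $\pG$. It is a finite Galois extension of $\QM$.

\begin{lem}\label{tau}
There are $a\in\FM_p^\times$ and $\tau\in\Gal(D/\QM)$, non-trivial on $K$, such that $\tau^2$ fixes $K(\zeta)$ and $\kappa(u)(\tau^2)=a\ord_\pG(u)$ for all $u\in V_0$.
\end{lem}
\dem Put $\pi=p$ if $p$ is odd, and $\pi=1+i$ if $p=2$. Then $\ord_\pG(\pi)$ is prime to $p$, and $V_0$ is generated by $\pi$ and the roots of unity of $K$. We look for a prime $q\equiv1\bmod p$, inert in $K$, such that the roots of unity of $K$ are $p$-th powers in $\FM_{q^2}$ and $\pi$ is not. A Frobenius element at $q$ will then serve as $\tau$.

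For $p=2$ take $q=3$. For odd $p$, the roots of unity of $K$ have order prime to $p$. Also $K$ is not contained in $\QM(\zeta,p^{1/p})$, whose only quadratic subfield is that of $\QM(\zeta)$. Chebotarev's theorem then provides $q$.
\qed

Let $f$ be a linear form on $\HC$. We say that a good prime $v$ of $k$, outside $\Sigma$, {\it realizes} $f$ if it splits completely in $kB$ and if $\psi({\rm Frob}_w)=f(\psi)$ for some prime $w\mid v$ of $kB$ and all $\psi\in\HC$. We then choose $\tilde v$ above $w$. With this choice $\ind_v=f\circ\kappa$ on $W_n$ whenever $R\subset\Sigma$. Here is the second key lemma.

\begin{lem}\label{key2}\
\begin{enumerate}
\item Every linear form on $\HC$ which vanishes on $\HC_0$ is realized by infinitely many good primes.
\item Let $n=0$. There is a linear form $f_0$ on $\HC_0$, with $f_0\circ\kappa=a\ord_\pG$ on $V_0$, such that every extension of $f_0$ to $\HC$ is realized by infinitely many good primes.
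\end{enumerate}
\end{lem}
\dem In case 1 put $\rho=c$. In case 2 note that $D\cap kk^c=K$, by 3 of proposition \ref{classes}. So we can choose $y\in G_{kk^c}$ such that $\rho=yc$ restricts to $\tau$ on $D$. In both cases $\rho$ acts as $c$ on $kk^c$, it preserves $N=kk^cB$, and $\rho^2$ fixes $N$. Put $f_0(\psi)=\psi(\rho^2)$ for $\psi\in\HC$. This form is zero in case 1, and in case 2 it has the stated values on $\kappa(V_0)$. We must realize any form $f$ which agrees with $f_0$ on $\HC_0$.

Let $\HC^c\subset H^1(k^cB)$ be the conjugate of $\HC$. Suppose that $\psi\in\HC$ and $\psi'\in\HC^c$ agree on $N$. By lemma \ref{separation}, $\psi$ comes from some $\psi_0\in H^1_{Q(k)}(B)$. Consider a prime of $B$ which does not lie over $Q(k)\cup\{p\}$. Above its restriction to $K$, the field $k$ has a prime outside $\Sigma$, because $\Sigma$ is a good set and $k\neq K$. At a common extension of these two primes, both $\psi$ and $kB/B$ are unramified. So $\psi_0$ is unramified outside $\pG$, that is, $\psi\in\HC_0$.

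It follows that there is a well defined linear form on the span of $\HC$ and $\HC^c$ in $H^1(N)$, equal to $f-f_0$ on $\HC$ and to $0$ on $\HC^c$. This form is evaluation at some $x\in G_N$. For $\psi\in\HC$, the character $z\mapsto\psi(\rho z\rho^{-1})$ belongs to $\HC^c$. Therefore
$$\psi\big((x\rho)^2\big)=\psi(x)+\psi(\rho x\rho^{-1})+\psi(\rho^2)=f(\psi).$$

Now take a finite Galois extension of $\QM$ containing the fields cut out by $\HC$. By Chebotarev's theorem it has primes with Frobenius element $x\rho$ above infinitely many unramified rational primes $q$. Such a $q$ is inert in $K$. The Frobenius element over $K$ is $(x\rho)^2$, which fixes $kB$. So the prime of $kB$ below has degree one over $K$. With finitely many exceptions, the prime of $k$ below is therefore good and realizes $f$.
\qed

\begin{itemize}
\item[] {\it Remark:} The asymmetry between $k$ and $k^c$ is necessary. If $k=k^c$, complex conjugation identifies the Iwasawa module of $kK_\infty/k$ with its twist by $\gamma\mapsto\gamma^{-1}$. This already excludes the finite module $\La/(p^4,T-p)$.
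\end{itemize}

\section{Genus modules}

The third key lemma realizes one step by one cyclic extension.

\begin{lem}\label{key3}
Let $X'\to X$ be a step. Let $k$ be an admissible field with $X(k)\cong X$ and
$$[k:K]\geq r(X)+g(X')+2.$$
Then there is a cyclic extension $L/k$ of degree $p$ such that $L$ is admissible and $X(L)\cong X'$.
\end{lem}
\dem Each prime below is chosen among infinitely many good primes. So we may and do assume that all the chosen primes together form a good set.

\medskip\noindent{\it A presentation of $X$.}
By 2 of lemma \ref{inject} and 1 of lemma \ref{key2}, with $\Sigma$ empty, every element of $A_0(k)/p\cong X/\mG X$ is the class of infinitely many good primes. Choose a good set $R$ of $g(X)$ primes which generate $A_0(k)$. Propositions \ref{units} and \ref{ray} give $W=V\oplus P$ and an exact sequence $P\overset{\delta}{\to}\La^R\to X\to0$, where $P$ has rank $[k:K]+g(X)-1>r(X)$. Lemma \ref{key1} provides $P_1$, $P_2$, $m$, $e$ and $\ph$. By our hypothesis, the rank $s$ of $P_2$ is at least $g(X')$. Put $C=V\oplus P_2$, so that $W=P_1\oplus C$ and $\delta(C)=0$. Extend $\ph$ by zero on $C$.

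\medskip\noindent{\it Choice of the ramified primes.}
Take $n$ with $p^n\geq e$, and $\Sigma=R$. Each coordinate of $\ph$ induces a $G_n$-linear map $W_n\to\FM_p[G_n]$ which vanishes on $V_n$. Such a map is recovered, as in (\ref{residue}), from its coefficient at $1\in G_n$. By 1 of lemma \ref{inject}, this coefficient is $f\circ\kappa$ for some linear form $f$ on $\HC/\HC_0$. Lemma \ref{key2} thus gives a set $S_1$ of $m$ primes such that
\begin{equation}\label{S1}
\ph_{S_1}\equiv\ph \bmod T^e \quad\text{on } W.
\end{equation}

Let $E$ be the maximal elementary abelian $p$-extension of $k$ which is unramified outside $S_1$ and in which $\pG$ splits completely. By proposition \ref{ray}, $\Gal(E/k)$ is the cokernel of $(\delta,\ph_{S_1})$ modulo $\mG$. So (\ref{S1}) gives
\begin{equation}\label{E}
\Gal(E/k)\cong X'/\mG X'.
\end{equation}

Now take $n=0$ and $\Sigma=R\cup S_1$. By lemma \ref{inject}, the space $\HC/\HC_0$ contains $P_2/\mG P_2$, of dimension $s$. It also contains the dual of $\Gal(E/k)$, of dimension $g(X')\leq s$. Enlarge the second subspace to dimension $s$. Two subspaces of equal dimension have a common complement, so there is a linear map $\HC/\HC_0\to\FM_p^s$ which is injective on both. Realize its coordinates by a set $S_2$ of $s$ primes. Then:
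\begin{itemize}
\item[(A)] modulo $\mG$, the map $\ph_{S_2}$ vanishes on $V$ and is bijective on $P_2$;
\item[(B)] the Frobenius elements of the primes of $S_2$ generate $\Gal(E/k)$.
\end{itemize}

Finally, the linear form $a\ord_\pG-\sum_{v\in S_1\cup S_2}\ind_v$ on $W_0/pW_0$ is equal to $a\ord_\pG$ on $V_0$. By 1 of lemma \ref{inject} and 2 of lemma \ref{key2}, it equals $\ind_{v_0}$ for one more prime $v_0$. Put $S=S_1\cup S_2\cup\{v_0\}$, so that
\begin{equation}\label{sum}
\sum_{v\in S}\ind_v=a\ord_\pG\quad\text{on } W_0.
\end{equation}

\medskip\noindent{\it The field $L$.}
By (\ref{sum}), the homomorphism
$$\ZM_p^R\oplus\ZM_p\oplus\FM_p^S\longrightarrow\FM_p,\qquad \big(x,t,(y_v)\big)\longmapsto\sum_{v\in S}y_v-at$$
kills the image of $W_0$. By proposition \ref{ray} it defines a character of $G_k$. Let $L$ be the field cut out by this character. Then $L/k$ is ramified exactly at $S$, and $\pG$ is inert in it because $a\neq0$. So $L$ is admissible.

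\medskip\noindent{\it The genus module.}
We claim that $\Gal(M_S/L_\infty)\cong X'$. Put $\beta=(\ph_{v_0},\ph_{S_2})\colon W\to\Om^{s+1}$. By (A), and because $\ind_{v_0}$ is not zero on $V_0$, the restriction of $\beta$ to $C$ is surjective. By 2 of proposition \ref{units}, the quotient of $C/pC$ by its $\Om$-torsion is free of rank $s+1$. So $\beta$ identifies this quotient with $\Om^{s+1}$. By (\ref{S1}) there is then a linear map $\theta\colon\Om^{s+1}\to T^e\Om^m$ such that $\ph_{S_1}=\theta\beta$ on $C$.

Put $\ph'=\ph_{S_1}-\theta\beta$. An automorphism of $\La^R\oplus\Om^m\oplus\Om^{s+1}$ turns $(\delta,\ph_S)$ into $(\delta,\ph',\beta)$. The latter maps $C$ onto $0\oplus0\oplus\Om^{s+1}$. Since $\ph'\equiv\ph\bmod T^e$, lemma \ref{key1} gives
$$\Coker(\delta,\ph_S)\cong\Coker\big((\delta,\ph')\colon P_1\to\La^R\oplus\Om^m\big)\cong X'.$$

Let $z\in\Gal(M_S/k_\infty)$ be the image of $(0,1,0)$ in proposition \ref{ray}. It is the Frobenius element at $\pG$, so it is fixed by $\Ga$ and acts non-trivially on $L$. If $u\in V$ has $\ord_\pG(u)=1$, then $z$ is also the image of $(0,0,-\ph_S(u))$. So $z$ has order $p$, and
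$$\Gal(M_S/k_\infty)=\FM_p\,z\oplus\Gal(M_S/L_\infty).$$
The quotient by $z$ is $\Coker(\delta,\ph_S)$, which proves the claim.

\medskip\noindent{\it From the genus module to the Iwasawa module.}
Let $\sigma$ generate $G=\Gal(L_\infty/k_\infty)$. Above $S$, the inertia groups of $M_S/k_\infty$ have order $p$ and map onto $G$. So $M_S/L_\infty$ is unramified. Conversely, the unramified extension of $L_\infty$ with group $X(L)/(\sigma-1)X(L)$ is abelian over $k_\infty$, because $G$ is cyclic. It is therefore contained in $M_S$. Hence
\begin{equation}\label{genus}
X(L)/(\sigma-1)X(L)=\Gal(M_S/L_\infty)\cong X'.
\end{equation}
It remains to see that $\sigma$ acts trivially on $X(L)$.

For each $v\in S_2$ choose a prime of $L_\infty$ above $v$. Its residue field is that of $v$, and it is fixed by $\sigma$. So it has a Frobenius element $x_v\in X(L)$, and $\sigma x_v=x_v$. As $E\subset M_S$, restriction defines a homomorphism
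$$X(L)/(\mG,\sigma-1)X(L)\longrightarrow\Gal(E/k),$$
which sends $x_v$ to the Frobenius element of $v$. It is surjective by (B), hence bijective by (\ref{E}) and (\ref{genus}). By (B) again and Nakayama's lemma, the $x_v$ generate $X(L)$ over the local ring $\La[G]$. They are fixed by $\sigma$, so $X(L)\cong X'$.
\qed

We can now answer (Q) for $\lambda=0$.

\begin{theo}\label{main}
Let $p$ be any prime and let $X$ be a finitely generated $\La$-module killed by a power of $p$. There are infinitely many number fields $k\supset K$ such that the $\ZM_p$-extension $kK_\infty/k$ has the following properties.
\begin{enumerate}
\item Exactly one prime ramifies in it, and this prime is totally ramified.
\item Its Iwasawa module is isomorphic to $X$.
\item For all $n\geq0$, the $p$-class group of its $n$-th layer is isomorphic to $X/\omega_nX$ as a $\La$-module.
\end{enumerate}
\end{theo}
\dem We first construct one admissible field. Choose a prime of $D$, unramified over $\QM$ and not above $p$, whose Frobenius element over $\QM$ is the element $\tau^2$ of lemma \ref{tau}. The rational prime below it splits completely in $K(\zeta)$. Let $\lG$ be the prime of $K$ below it. Modulo $\lG$, the roots of unity of $K$ are $p$-th powers, and the number $\pi$ from the proof of lemma \ref{tau} is not. Since $A_0(K)=0$, the $p$-th power residue symbol defines a character of order $p$ of the ray class group modulo $\lG$, which is non-trivial on $\pG$. The corresponding field $F_1$ is admissible. Only one prime ramifies in $F_1/K$, so $A_0(F_1)=0$ (\cite{Wa}, theorem 10.4). Hence $X(F_1)=0$.

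The hypothesis on the degree in lemma \ref{key3} always holds for the step $0\to0$. So there are admissible fields of arbitrarily large degree with trivial Iwasawa module. Join $X$ to $0$ by a chain of steps (lemma \ref{chain}). Start from such a field whose degree is large enough for every step of the chain, and apply lemma \ref{key3} repeatedly. We obtain admissible fields $k$ of arbitrarily large degree with $X(k)\cong X$. Assertions 1 and 3 hold for every admissible field, by \S\ref{background}.
\qed

\section{Two applications of the realization theorem}\label{applications}

The first application prescribes the whole $\mu$-part, with a class group formula valid at every layer.

\begin{theo}
Let $m_1,\dots,m_s\geq1$ and $\nu\geq0$ be integers. There is a $\ZM_p$-extension of a number field such that, for all $n\geq0$,
$$A_n\cong\bigoplus_{i=1}^s(\ZM/p^{m_i})[G_n]\ \oplus\ (\ZM/p)^{\nu}.$$
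\end{theo}
\dem Apply theorem \ref{main} to $\bigoplus_i\La/p^{m_i}\oplus\FM_p^{\,\nu}$.
\qed

The second concerns capitulation. Grandet and Jaulent \cite{GJ} proved that if $\mu=0$, then for large $n$ the classes of $A_n$ which capitulate in $k_\infty$ form a direct summand of the abelian group $A_n$. Their hypothesis cannot be removed, for any $p$.

\begin{theo}
There is a $\ZM_p$-extension of a number field, with $\mu=1$, in which the capitulation kernel is a direct summand of $A_n$ for no $n\geq0$.
\end{theo}
\dem Apply theorem \ref{main} to $X=\La/(p^2,pT)$. As a group, $A_n=X/\omega_nX$ is $\ZM/p^2\oplus(\ZM/p)^{p^n-1}$. For $m>n$, the extension map $A_n\to A_m$ is induced by multiplication by $\omega_m/\omega_n$. This element kills $pX\cong\FM_p$ and acts injectively on $X/pX=\Om$. So the capitulation kernel is $pA_n\neq0$, which is not a direct summand.
\qed

\section{Multiple $\ZM_p$-extensions}\label{multiple}

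In this last section $d\geq2$ and $\Ga=\ZM_p^d$. We write $\Ga_n=p^n\Ga$ and $\ZM_p[[\Ga]]=\ZM_p[[T_1,\dots,T_d]]$. Let $k$ be any number field. A continuous surjection $\rho\colon G_k\to\Ga$ is the same thing as a $\ZM_p^d$-extension $k_\infty/k$ together with an identification of its group with $\Ga$. Let $k_n$ be the field fixed by $\Ga_n$. Let $X(\rho)$ be the Galois group of the maximal unramified abelian pro-$p$-extension of $k_\infty$.

For $f\in t\FM_p[[t]]$, let $X_f$ be $\FM_p[[t]]$, with $T_1$ acting as $t$, $T_2$ acting as $f$, and the other variables acting as $0$. This module is cyclic, pseudo-null and killed by $p$.

\begin{theo}\label{negative}
For all $f$ outside a subset of Haar measure zero of $t\FM_p[[t]]$, the module $X_f$ is not isomorphic to $X(\rho)$ for any number field $k$ and any $\rho$.
\end{theo}
\dem Fix $k$ and an integer $m\geq0$. Consider only those $\rho$ for which $p^m$ kills the torsion of $\Ga/I$ for every inertia subgroup $I\subset\Ga$. Only the primes above $p$ ramify, so every $\rho$ has this property for some $m$. There are countably many pairs $(k,m)$, so it is enough to treat one of them. For $n\geq m$ we then have
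\begin{equation}\label{inertia}
I\cap\Ga_{n+2}=p\,(I\cap\Ga_{n+1}).
\end{equation}

We claim that, for $n\geq m$, the module of coinvariants $(X(\rho)/p)_{\Ga_n}$ depends only on $\rho$ modulo $p^{n+2}$. Its dual is the group of unramified $\Ga_n$-invariant characters in $H^1(k_\infty)$. The obstruction to extending such a character to $G_{k_n}$ lies in $H^2(\Ga_n,\FM_p)$. This group is spanned by cup products of classes of degree one, so its restriction to $\Ga_{n+1}$ is zero. Hence all these characters come from $H^1(k_{n+1})$.

Let $\theta\in H^1(k_{n+1})$. It becomes trivial over $k_\infty$ if and only if it becomes trivial over $k_{n+2}$. Consequently it becomes $\Ga_n$-invariant over $k_\infty$ if and only if it does over $k_{n+2}$. Suppose that $\theta$ becomes unramified over $k_\infty$. On each inertia group of $G_{k_{n+1}}$ it then factors through $I\cap\Ga_{n+1}$, and by (\ref{inertia}) it is already unramified over $k_{n+2}$. The dual of $(X(\rho)/p)_{\Ga_n}$ is therefore the group of unramified $\Ga_n$-invariant characters in the image of $H^1(k_{n+1})\to H^1(k_{n+2})$. This proves the claim.

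The continuous homomorphisms $G_k\to\ZM_p$ form a free $\ZM_p$-module of rank at most $[k:\QM]$. So there are at most $p^{d[k:\QM](n+2)}$ possibilities for $\rho$ modulo $p^{n+2}$. On the other hand $(X_f)_{\Ga_n}=\FM_p[t]/(t^{p^n})$, and the annihilator of this module determines $f$ modulo $t^{p^n}$. The series $f$ which occur for the pair $(k,m)$ thus lie in a set of measure at most
$$p^{\,d[k:\QM](n+2)-(p^n-1)}.$$
This tends to $0$ as $n\to\infty$.
\qed

\end{document}
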